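\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\ix}{\mathscr{X}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\ci}{\mathscr{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\KGor}{\widehat{K}^{\mathrm{Gor}}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tCh}{\widetilde{\mathrm{Ch}}{}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tlam}{\widetilde{\lambda}}
\newcommand{\tga}{\widetilde{\gamma}}
\newcommand{\teps}{\widetilde{\epsilon}}
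\newcommand{\tc}{\widetilde{c}}

\newtheorem*{result}{Main Results}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Inertial power operations and Euler classes]
{Inertial Power Operations by Cancellation of Euler Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ix=[X/G]$ be a smooth quotient stack with finite stabilizer. Edidin,
Jarvis and Kimura equipped the inertial K-theory of $\ix$ with Chern classes,
power operations and a dual, and obtained an augmented $\lambda$-ring when $G$
is diagonalizable. Their proof rests on several equivariant Riemann--Roch
theorems. We give a short proof that quotes none. The identity needed follows
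from the self-intersection formula when an Euler class can be cancelled, and
every closed embedding of smooth quotient stacks is an open part of one for
which it can. The augmentation and the dual are the power operations of index
$0$ and $-1$, so a single computation covers the whole structure.
\end{abstract}

\maketitle

\section{Introduction}

The orbifold products of \cite{CR04,FG03,AGV02,JKK07} are defined on the
cohomology, Chow groups and K-theory of the inertia stack $I\ix$ of a smooth
Deligne--Mumford stack $\ix$. Edidin, Jarvis and Kimura \cite{EJK16} placed them
in a family of \emph{inertial products}, indexed by \emph{inertial pairs}
$(\R,\cs)$. In \cite{EJK17} they defined inertial Chern classes $\tc^k$,
operations $\tpsi^n$, $\tlam^k$ and $\tga^k$, an augmentation $\teps$ and a
dual, and related these to the inertial Chern character $\tCh$.

The purpose of this paper is to give a simpler proof of their main results. We
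state them for arbitrary inertial pairs, as in \cite[\S\S5--6]{EJK17}; the
definitions are recalled below.

\begin{result}[Edidin--Jarvis--Kimura]
Let a linear algebraic group $G$ act with finite stabilizer on a smooth complex
variety $X$, and let $(\R,\cs)$ be an inertial pair for $\ix=[X/G]$. Give
$K(I\ix)$ and $A^*(I\ix)_\Q$ the inertial product.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a Gorenstein pair, the Chern series
$\tc_t\colon K(I\ix)_\Q\to A^*(I\ix)_\Q[[t]]$ takes sums to products and
extends the usual Chern series of $\ix$.
\item For a strongly Gorenstein pair, the Adams operations on $K(I\ix)$ and the
resulting $\lambda$- and $\gamma$-operations on $K(I\ix)_\Q$ satisfy
\[
\tCh^k(\tpsi^nx)=n^k\,\tCh^k(x),\qquad
\tc^k(x)=\tCh^k\bigl(\tga^k(x-\teps x)\bigr).
\]
\item For a strongly Gorenstein pair and diagonalizable $G$, the ring $K(I\ix)$
is an augmented $\psi$-ring, and $K(I\ix)_\Q$ is an augmented $\lambda$-algebra
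over $\Q$.
\item For a strongly Gorenstein pair, the inertial dual is an involutive ring
automorphism of $K(I\ix)$ commuting with the $\tpsi^n$ and with $\teps$.
\item For every pair and every $G$, the augmentation completion of the
Gorenstein subring of $K(I\ix)_\Q$ is an augmented $\psi$-ring and an augmented
$\lambda$-algebra over $\Q$, on which the conclusions of \textup{(a)} and
\textup{(b)} hold.
\end{enumerate}
\end{result}

The statements for the orbifold and virtual products are special cases. In the
body of \cite{EJK17}, part (d) is established for diagonalizable $G$, and
otherwise after completion. Here it needs neither restriction.

The substance of these results is a formula for commuting an operation with the
pushforward along the multiplication map $\mu$ of the double inertia stack. The
original proof imports this formula four times. It uses K\"ock's
Adams--Riemann--Roch theorem for embeddings in (c), his Riemann--Roch theorem
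without denominators in (d), and his completed Adams--Riemann--Roch theorem in
(e) \cite{Koc91,Koc98}. Through the multiplicativity of $\tCh$, it also uses
the equivariant Grothendieck--Riemann--Roch theorem in (b).

We replace all four by one direct argument. For a closed embedding, the
localization sequence and the self-intersection formula prove the formula at
once, provided that the Euler class of the normal bundle is not a zero divisor.
This condition always holds on the deformation to the normal cone if its
$\C^\times$-action is taken into account, and modulo that action the given
embedding is an \emph{open} part of the deformation. Since $\mu$ is finite, a
few more lines handle the case where it is not an embedding. Finally, letting
$n$ range over all of $\Z$ turns the augmentation into $\tpsi^0$ and the dual
into $\tpsi^{-1}$, so that all the relations among them are instances of
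$\tpsi^m\tpsi^n=\tpsi^{mn}$.

The definitions, and the way the inertial pair identity converts a pushforward
formula into multiplicativity, are due to \cite{JKK07,EJK16,EJK17}. Pushforward
formulas of this kind are classical; what we offer is the short route to them.
The usual proof, which goes back to Baum, Fulton and MacPherson
\cite{BFM75,FL85}, first computes with the zero section of a projective bundle,
then transports the answer between two fibers of the deformation, and treats
projections by a further computation. Navarro and Navarro \cite{NN22}, following
Panin and Smirnov, give a streamlined nonequivariant account along these lines.
They already treat the Chern character and all $\psi^n$, $n\in\Z$, together. Our
argument has neither computation and no comparison of fibers.

Its ingredients also have precedents. Making an Euler class cancellable with a
circle action is a device of Atiyah and Bott \cite[\S13]{AB83}. Inertial
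K-theory of Hamiltonian torus actions is studied by injective restriction to
fixed points in \cite{GHHK11}. The deformation space modulo $\C^\times$ is used
by Tang \cite{Tan22} to construct cycle classes. Lemma~\ref{lm:finite} imitates
the topological construction of pushforwards through an embedding in a vector
bundle \cite{AH59}.

\subsection{Outline of the paper}
Sections~\ref{sec:background} and~\ref{sec:review} fix definitions and list the
facts that we quote. Section~\ref{sec:push} contains the main argument.
Section~\ref{sec:inertial} deduces parts (a), (b), (c) and (e), and
Section~\ref{sec:dual} deduces part (d).

\section{Background material}\label{sec:background}

\subsection{Notation}
Groups are linear algebraic groups over $\C$. A \emph{$G$-variety} is a smooth
separated scheme $Y$ of finite type with a $G$-action, and all maps and bundles
are equivariant. Ranks are locally constant functions on $[Y/G]$, which need not
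be connected. We put $0^0=1$. Every equivariant coherent sheaf on $Y$ is a
quotient of a vector bundle, and bundles and coherent sheaves have the same
Grothendieck group $K_G(Y)$ \cite[\S5]{Tho87}.

Put $A_G(Y)=\prod_k A^k_G(Y)_\Q$; when the stabilizers are finite this is just
$A^*([Y/G])_\Q$. The letter $h$ stands for either $K$ or $A$. The Euler class
$\eu(E)$ of a bundle is $\lambda_{-1}(E^*)$ in $K$ and the top Chern class in
$A$. Both theories have pullbacks and proper pushforwards, and the latter satisfy
the projection formula and commute with restriction to open subsets. We use the
following basic properties; see \cite{Tho87} and \cite[Ch.~5]{CG97} for $K$, and
\cite{Ful98,EG98} for $A$. Here $i\colon Z\to Y$ is a closed embedding of
$G$-varieties with normal bundle $N$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:loc} The sequence
$h_G(Z)\xrightarrow{i_*}h_G(Y)\to h_G(Y\smallsetminus Z)$ is exact.
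\item\label{F:self} We have $i^*i_*x=\eu(N)\,x$.
\item\label{F:htpy} Pullback to the total space of a vector bundle is an
isomorphism.
\item\label{F:torus} Let $T=\C^\times$ act trivially on $Y$, and let $q$
generate its character group. Then $K_{G\times T}(Y)=K_G(Y)[q^{\pm1}]$ and
$A^*_{G\times T}(Y)=A^*_G(Y)[c_1(q)]$. The equality of stacks
$[(Y\times T)/(G\times T)]=[Y/G]$ identifies $h_{G\times T}(Y\times T)$ with
$h_G(Y)$.
\end{enumerate}

\subsection{Inertial pairs and inertial products}
Let $X$ be a $G$-variety such that $I_GX=\{(g,x)\mid gx=x\}$ is finite over $X$.
Then $I_GX$ and $I^2_GX=I_GX\times_XI_GX$ are $G$-varieties, and
$I\ix=[I_GX/G]$. The locus $g=1$ in $I_GX$ is a copy of $X$, the
\emph{untwisted sector}. The maps $e_1,e_2,\mu\colon I^2_GX\to I_GX$ send
$(g_1,g_2,x)$ to $(g_1,x)$, $(g_2,x)$ and $(g_1g_2,x)$. The change of variables
$(g_1,g_2)\mapsto(g_1,g_1g_2)$ exhibits $\mu$ as a base change of $I_GX\to X$.
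Hence $\mu$ is finite and unramified, and it has a normal bundle $N_\mu$.

A class in rational K-theory is \emph{nonnegative} if it is a combination of
vector bundles with nonnegative rational coefficients. Such a class vanishes
wherever its rank does. An \emph{inertial pair} \cite{EJK16} consists of a bundle
$\R$ on $I^2_GX$, which is zero where $g_1=1$ or $g_2=1$, and a nonnegative class
$\cs\in K_G(I_GX)_\Q$, such that
\begin{equation}\label{eq:pair}
\mu^*\cs+N_\mu+\R=e_1^*\cs+e_2^*\cs .
\end{equation}
Two more conditions are imposed on $\R$. Their only role here is to make the
\emph{inertial product}
\[
x\star y=\mu_*\bigl(\eu(\R)\cdot e_1^*x\cdot e_2^*y\bigr)
\]
on $h_G(I_GX)$ commutative and associative \cite[\S3]{EJK10}. Its identity $\one$
is the unit of the untwisted sector. Restricting \eqref{eq:pair} to $g_1=g_2=1$
shows that $\cs$ vanishes on that sector, where $\star$ is the usual product.

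The rank of $\cs$ is the \emph{age}. The \emph{$\cs$-degree} of a Chow class is
its codimension plus the age. Taking ranks in \eqref{eq:pair} shows that
$\cs$-degrees add under $\star$. It also shows that the K-classes supported on
the components of integral age form a subring, the \emph{Gorenstein subring}.

The pair is \emph{Gorenstein} if all ages are integers, and \emph{strongly
Gorenstein} if $\cs$ is given by a vector bundle. In the latter case we follow
\cite{EJK17} in reading \eqref{eq:pair} in integral K-theory; see also
Remark~\ref{rem:torsion}.

\section{Review of power operations in equivariant K-theory}\label{sec:review}

\begin{df}
An \emph{augmented $\psi$-ring} is a commutative ring with unital ring
endomorphisms $\psi^n$, $n\ge0$, such that $\psi^1=\mathrm{id}$ and
$\psi^m\psi^n=\psi^{mn}$. Its \emph{augmentation} is $\epsilon=\psi^0$. An
\emph{augmented $\lambda$-algebra over $\Q$} is a $\Q$-algebra with a
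$\lambda$-ring structure and an idempotent ring endomorphism $\epsilon$, such
that $\lambda_t(ax)=\lambda_t(x)^a$ for $a\in\Q$ and
$\epsilon\lambda_t(x)=\lambda_t(\epsilon x)=(1+t)^{\epsilon x}$.
\end{df}

If an augmented $\psi$-ring is a $\Q$-algebra, then
\begin{equation}\label{eq:lambda}
\lambda_t(x)=\exp\Bigl(\sum_{r\ge1}(-1)^{r-1}\psi^r(x)\,\frac{t^r}{r}\Bigr)
\end{equation}
makes it a $\lambda$-ring \cite[p.~49]{Knu73}. It is then an augmented
$\lambda$-algebra, because the $\psi^r$ are $\Q$-linear and
$\epsilon\psi^r=\psi^r\epsilon=\epsilon$.

For each $n\in\Z$ there is a natural ring endomorphism $\psi^n$ of $K_G(Y)$ with
$\psi^n(L)=L^n$ on line bundles. For $n>0$ it is the Adams operation, $\psi^0$ is
the rank, and $\psi^{-n}(x)=\psi^n(x^*)$. We let $\psi^n$ act on $A^k_G(Y)$ by
$n^k$, so that $\Ch\psi^n=\psi^n\Ch$.

The \emph{Bott class} $\theta^n$ is the multiplicative class whose value on a
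line bundle is the Laurent polynomial
\[
\theta^n(L)=\frac{1-L^n}{1-L}\in\Z[L^{\pm1}].
\]
For a bundle $E$ of rank $r$, the class $\theta^n(E)$ is a universal polynomial
in $\lambda^1E,\dots,\lambda^rE$ and $(\lambda^rE)^{-1}$, so it depends only on
the class of $E$ in $K_G(Y)$. It has rank $n^r$, and
\begin{equation}\label{eq:special}
\theta^1(E)=1,\qquad \theta^0(E)=0^{\rk E},\qquad
\theta^{-1}(E)=(-1)^{\rk E}\det E^* .
\end{equation}
For all $m,n\in\Z$ we have
\begin{align}
\theta^m(E)\cdot\psi^m\theta^n(E)&=\theta^{mn}(E),\label{eq:cocycle}\\
\Ch\theta^n(E^*)\cdot\Td(-E)&=n^{\rk E}\,\psi^n\Td(-E).\label{eq:todd}
\end{align}
Indeed, by the splitting principle we may take $E$ to be a line bundle $L$. Then
\eqref{eq:cocycle} is an evident identity in $\Z[L^{\pm1}]$, and both sides of
\eqref{eq:todd} are the power series $(1-e^{-na})/a$ in $a=c_1(L)$.

The rest of this section is needed only for part (e). The \emph{augmentation
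completion} $\Kh_G(Y)$ is the completion of $K_G(Y)_\Q$ at the ideal of classes
of rank zero. A class whose rank is nowhere zero is a unit in it, and $\psi^n$
and $\Ch$ extend to it by continuity. The augmentation ideal of the
representation ring $R(G)$ defines the same topology on $K_G(Y)$
\cite[Theorem~6.1(a)]{EG00}. Therefore proper pushforwards, being $R(G)$-linear,
extend to the completions, and so does $\star$. We write $\KGor$ for the
completion of the rational Gorenstein subring.

The classes of rank one in $\Kh_G(Y)$ form a group under multiplication, which
the logarithm identifies with a $\Q$-vector space. For $n\ne0$, the map
$E\mapsto\theta^n(E)/n^{\rk E}$ into this group thus extends $\Q$-linearly to
$K_G(Y)_\Q$. If $\alpha$ is nonnegative and of integral rank, we define
$\theta^n(\alpha)\in\Kh_G(Y)$ to be $n^{\rk\alpha}$ times the value of this
extension, and we put $\theta^0(\alpha)=0^{\rk\alpha}$. These classes are again
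multiplicative and satisfy \eqref{eq:cocycle} and \eqref{eq:todd}. For nonzero
indices, this is because each side divided by its rank is $\Q$-linear in
$\alpha$. If an index is zero, both sides equal $0^{\rk\alpha}$.

\section{Euler classes and pushforwards}\label{sec:push}

Let $(\phi,\tau)$ be one of the pairs
\[
\phi=\psi^n,\quad \tau(E)=\theta^n(E^*)\quad(n\in\Z),
\qquad\text{or}\qquad
\phi=\Ch,\quad \tau(E)=\Td(-E).
\]
Thus $\phi\colon K\to h$ is a ring homomorphism commuting with pullbacks, and
$\tau$ is a multiplicative class. For every bundle $E$ we have
\begin{equation}\label{eq:euler}
\phi(\eu E)=\tau(E)\eu(E),
\end{equation}
as one sees on line bundles. A finite unramified map $f\colon Z\to Y$ of
$G$-varieties has a normal bundle $N=f^*T_Y/T_Z$, and for $x\in K_G(Z)$ we put
\[
\delta_f(x)=\phi(f_*x)-f_*\bigl(\tau(N)\phi(x)\bigr)\in h_G(Y).
\]

\begin{thm}\label{thm:push}
We have $\delta_f=0$ in each of the following cases.
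\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $f$ is a closed embedding.
\item The operation $\phi$ is $\Ch$ or $\psi^{-1}$.
\item The operation $\phi$ is any $\psi^n$, and $\delta_f$ is read in
$\Kh_G(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(i)}]
Both terms of $\delta_f(x)$ vanish on $Y\smallsetminus Z$, so
$\delta_f(x)=f_*w$ for some $w\in h_G(Z)$ by \ref{F:loc}. Applying $f^*$ and
using \ref{F:self} and \eqref{eq:euler}, we find
\[
\eu(N)\,w=\phi\bigl(\eu(N)x\bigr)-\eu(N)\tau(N)\phi(x)=0 .
\]
This proves (i), for any group, whenever $\eu(N)$ is not a zero divisor.

In general, let $\ci$ be the ideal of $Z$, with $\ci^k=\co_Y$ for $k\le0$, and let
\[
D=\Spec_Y\bigoplus_{k\in\Z}\ci^kz^{-k}
\]
be the deformation to the normal cone \cite[\S5.1]{Ful98}. It is smooth, being
flat over $\A^1=\Spec\C[z]$ with fibers $Y$ and $N$. The grading gives an action
of $T=\C^\times$ commuting with $G$; let $q$ be the character by which $T$ acts
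on the function $z$. The ideal generated by $\ci z^{-1}$ defines a closed
embedding of $(G\times T)$-varieties
\[
j\colon Z\times\A^1\longrightarrow D,
\]
which over $z\neq0$ is $f\times\mathrm{id}\colon Z\times T\to Y\times T$.

The conormal sheaf of $j$ is $(\ci/\ci^2)\otimes z^{-1}\C[z]$, so its normal
bundle is the pullback of $N\otimes q$. Put $r=\rk N$ and $u=c_1(q)$. Under
\ref{F:htpy} and \ref{F:torus}, the Euler class of this bundle is
\[
\sum_{k=0}^r(-1)^k\lambda^k(N^*)\,q^{-k}\in K_G(Z)[q^{\pm1}],
\qquad\text{or}\qquad
\sum_{k=0}^rc_k(N)\,u^{r-k}\in A^*_G(Z)_\Q[u].
\]
The highest power of the variable has coefficient $1$, so the Euler class is not
a zero divisor. (In Chow theory it is homogeneous, and we argue degree by
degree.) Hence $\delta_j=0$. Apply this to the pullback of $x$ and restrict to
the open set $Y\times T$. By \ref{F:torus}, the result is $\delta_f(x)=0$.
\end{proof}

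\begin{lm}\label{lm:finite}
Every finite unramified map $f\colon Z\to Y$ factors through a closed embedding
of $Z$ in a vector bundle $V$ on $Y$. For any such $V$ we have
$\tau(V)\,\delta_f=0$.
\end{lm}

\begin{proof}
Any surjection $V^*\to f_*\co_Z$ from a bundle gives such an embedding. Let
$\pi\colon P=\PP(V\oplus\co_Y)\to Y$ be the projective completion of $V$, and
let $s\colon Y\to P$ be the zero section. Since $f$ is proper, the embedding
$i\colon Z\to P$ is closed. It misses the hyperplane at infinity $\PP(V)$, so
$i_*x$ restricts to zero there. But $P\smallsetminus s(Y)$ is a line bundle with
zero section $\PP(V)$, so by \ref{F:htpy} the class $i_*x$ vanishes on
$P\smallsetminus s(Y)$. Thus $i_*x=s_*y$ for some $y$ by \ref{F:loc}, and applying
$\pi_*$ gives $y=f_*x$.

Now apply $\pi_*\phi$ to the equation $i_*x=s_*f_*x$, using
Theorem~\ref{thm:push}(i) on each side. The normal bundles of $i$ and $s$ have
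classes $f^*V+N$ and $V$, so we obtain
\[
\tau(V)\,f_*\bigl(\tau(N)\phi(x)\bigr)=\tau(V)\,\phi(f_*x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:push}\textup{(ii)} and \textup{(iii)}]
The classes $\Td(-V)$ and $\theta^{-1}(V^*)$ are units, and $\theta^n(V^*)$ is a
unit in $\Kh_G(Y)$ for $n\ne0$. So the lemma settles everything except $n=0$ in
(iii).

In that case we may assume that $[Z/G]$ and $[Y/G]$ are connected. If $N\neq0$,
both terms of $\delta_f$ vanish. Otherwise $f$ is \'etale of some degree $d$, and
$\delta_f(x)=\rk(x)(d-f_*1)$. The bundle $f_*\co_Z$ is associated, through the
$S_d$-torsor of orderings of the fibers, to the permutation representation
$\C^d$. The character of $\C^d$ takes values in $\{0,\dots,d\}$, and therefore
$\prod_{k=0}^d(f_*1-k)=0$. The factors with $k<d$ have nonzero rank and are units
in $\Kh_G(Y)$. Hence $f_*1=d$ there.
\end{proof}

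\section{Inertial Chern classes and power operations}\label{sec:inertial}

\subsection{Inertial operations and Chern classes}

\begin{df}\label{df:ops}
For $(\phi,\tau)$ as in Section~\ref{sec:push}, put
$\tphi(x)=\tau(\cs)\cdot\phi(x)$, with the ordinary product. That is,
\[
\tCh(x)=\Td(-\cs)\cdot\Ch(x),\qquad
\tpsi^n(x)=\theta^n(\cs^*)\cdot\psi^n(x)\quad(n\in\Z).
\]
The additive maps $\tpsi^n$ act on $K_G(I_GX)$ if the pair is strongly
Gorenstein, and on $\KGor$ for any pair. Put $\teps=\tpsi^0$, and let $\tCh^k$ be
the part of $\tCh$ of $\cs$-degree~$k$.

With rational coefficients, define $\tlam_t$ from the $\tpsi^r$ by
\eqref{eq:lambda}, and put $\tga_t=\tlam_{t/(1-t)}$. On the rational Gorenstein
subring and on its completion, put
\[
\tc_t(x)=\exp\Bigl(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\tCh^j(x)\,t^j\Bigr).
\]
Both exponentials are taken with respect to $\star$. The coefficients of $t^k$ in
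these series are $\tlam^k$, $\tga^k$ and $\tc^k$.
\end{df}

By \eqref{eq:special}, $\teps$ is the rank on the components of age zero and
vanishes on the others. So it is the inertial augmentation of \cite{EJK17}. The
remaining definitions, with $n\geq 1$, are taken directly from there.

\begin{prop}\label{prop:mult}
The following maps are unital ring homomorphisms for $\star$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $\tpsi^n$ on $K_G(I_GX)$, if the pair is strongly Gorenstein and $G$
is diagonalizable;
\item $\tCh$ for any pair, and $\tpsi^{-1}$ on $K_G(I_GX)$ for a strongly
Gorenstein pair;
\item every $\tpsi^n$ on $\KGor$, for any pair.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $\delta_\mu=0$ by the corresponding part of Theorem~\ref{thm:push}.
For (i), note that the stabilizers have bounded order, so only finitely many
elements of the diagonalizable group $G$ have fixed points. Thus $I^2_GX$ is a
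finite disjoint union of $G$-varieties $X^{g_1}\cap X^{g_2}$, and on each of them
$\mu$ is the closed embedding into $X^{g_1g_2}$.

The equation $\delta_\mu=0$, together with \eqref{eq:euler} and the projection
formula, gives the first equality below, and \eqref{eq:pair} gives the second:
\begin{align*}
\tphi(x\star y)
&=\mu_*\bigl(\tau(\mu^*\cs+N_\mu+\R)\cdot\eu(\R)\cdot
   e_1^*\phi(x)\cdot e_2^*\phi(y)\bigr)\\
&=\mu_*\bigl(\eu(\R)\cdot e_1^*(\tau(\cs)\phi(x))\cdot
   e_2^*(\tau(\cs)\phi(y))\bigr)
 =\tphi(x)\star\tphi(y).
\end{align*}
In (iii) we make this computation for $x,y$ in the Gorenstein subring and extend
by continuity. Only those components of $I^2_GX$ contribute on which $e_1^*\cs$
and $e_2^*\cs$, and hence $\mu^*\cs$, have integral rank, so all the Bott classes
are defined. Finally, $\tphi(\one)=\one$ because $\cs$ vanishes on the untwisted
sector.
\end{proof}

The next theorem gives parts (a) and (b) of the Main Results, as well as the last
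assertion of (e).

\begin{thm}\label{thm:chern}
On the rational Gorenstein subring and on $\KGor$ we have
\[
\tc_t(x+y)=\tc_t(x)\star\tc_t(y),\qquad \tc^0(x)=\one .
\]
On the untwisted sector $\tc_t$ is the usual Chern series; in particular
$\tc_t(\one)=\one$. If $x\in\KGor$, or if the pair is strongly Gorenstein and
$x\in K_G(I_GX)_\Q$, then for all $n\in\Z$ and $k\geq 0$,
\begin{align}
\tCh^k(\tpsi^nx)&=n^k\,\tCh^k(x),\label{eq:eigen}\\
\tc^k(x)&=\tCh^k\bigl(\tga^k(x-\teps x)\bigr).\label{eq:gamma}
\end{align}
\end{thm}

\begin{proof}
The first two identities hold because $\tc_t$ is the exponential of an additive
series without constant term. On the untwisted sector its definition is Newton's
formula for the Chern series in terms of the Chern character. By \eqref{eq:todd}
we have $\tCh(\tpsi^nx)=n^{\rk\cs}\,\psi^n\tCh(x)$, which is \eqref{eq:eigen}.

Put $a_j=\tCh^j(x)$ and $v=t/(1-t)$. The case $n=0$ of \eqref{eq:eigen} gives
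$\tCh(x-\teps x)=\sum_{j\ge1}a_j$. Since $\tCh$ is a ring homomorphism,
\eqref{eq:eigen} then gives
\[
\tCh\bigl(\tga_t(x-\teps x)\bigr)=\exp\Bigl(\sum_{j\ge1}a_jp_j\Bigr),
\qquad p_j=\sum_{r\ge1}(-1)^{r-1}r^{j-1}v^r .
\]
Here $p_1=v/(1+v)=t$ and $p_{j+1}=v\,dp_j/dv=t(1-t)\,dp_j/dt$. So $p_j$ is a
polynomial in $t$ with leading term $(-1)^{j-1}(j-1)!\,t^j$. The part of the
exponential of $\cs$-degree $k$ is therefore a polynomial of degree at most $k$
in $t$, and only the leading terms of the $p_j$ contribute to its coefficient of
$t^k$. That coefficient is $\tc^k(x)$, which proves \eqref{eq:gamma}.
\end{proof}

\subsection{$\psi$-ring and $\lambda$-ring structures}
We now obtain part (c) and the rest of part (e).

\begin{thm}\label{thm:psi}
The operations $\tpsi^n$, $n\ge0$, make $(\KGor,\star)$ an augmented $\psi$-ring,
for any $G$ and any inertial pair. They do the same for $(K_G(I_GX),\star)$ when
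$G$ is diagonalizable and the pair is strongly Gorenstein.
\end{thm}

In view of \eqref{eq:lambda}, this has an immediate consequence.

\begin{crl}
Under the respective hypotheses, $\KGor$ and $K_G(I_GX)_\Q$, equipped with
$\star$, $\tlam_t$ and $\teps$, are augmented $\lambda$-algebras over $\Q$.
\end{crl}

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
The $\tpsi^n$ are unital ring endomorphisms by Proposition~\ref{prop:mult}, and
$\tpsi^1=\mathrm{id}$. Wherever the operations are defined, and for any $G$,
equation \eqref{eq:cocycle} gives
\begin{equation}\label{eq:compose}
\tpsi^m\tpsi^n(x)=\theta^m(\cs^*)\cdot\psi^m\theta^n(\cs^*)\cdot\psi^{mn}(x)
=\tpsi^{mn}(x)
\end{equation}
for all $m,n\in\Z$.
\end{proof}

\begin{rem}\label{rem:torsion}
Suppose that the bundle chosen to represent $\cs$ satisfies \eqref{eq:pair} only
modulo torsion. Then all our arguments still apply to $K_G(I_GX)_\Q$. Indeed, by
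\eqref{eq:lambda}, the images of $\lambda^kE$ and hence of $\theta^n(E)$ in
rational K-theory depend only on the image of $E$.
\end{rem}

\begin{ex}
It is shown in \cite[\S5]{EJK17} that $\tpsi^2$ is not multiplicative on
$K(IBS_3)$. Lemma~\ref{lm:finite} measures the failure. The responsible
component of $\mu$ is the map $f$ from three points to one point, with $G=S_3$.
Let $W$ be the two-dimensional irreducible representation, and let $\chi$ be the
nontrivial character of a point stabilizer. For $\phi=\psi^2$,
\[
\delta_f(\chi)=\psi^2(\sgn+W)-(1+W)=1-\sgn .
\]
The three points embed in $W$. As the lemma predicts, $1-\sgn$ is killed by
$\theta^2(W^*)=1+W+\sgn$, which becomes a unit on completion.
\end{ex}

\section{The inertial dual}\label{sec:dual}

For a strongly Gorenstein pair, the \emph{inertial dual} of \cite[\S6]{EJK17} is
\[
x^\dagger=(-1)^{\rk\cs}\det(\cs)\cdot x^* .
\]

\begin{thm}
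For any $G$, the inertial dual is a unital ring automorphism of
$(K_G(I_GX),\star)$, and
\[
x^{\dagger\dagger}=x,\qquad \tpsi^n(x^\dagger)=\tpsi^n(x)^\dagger,\qquad
\teps(x^\dagger)=\teps(x)^\dagger=\teps(x).
\]
\end{thm}

\begin{proof}
By \eqref{eq:special} we have $x^\dagger=\tpsi^{-1}(x)$. This map is a unital
ring homomorphism by Proposition~\ref{prop:mult}(ii), and the identities are
cases of \eqref{eq:compose}.
\end{proof}

This is part (d), and the proof of the Main Results is complete.

\begin{thebibliography}{GHHK11}

\bibitem[AB83]{AB83} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308}
(1983), 523--615.

\bibitem[AGV02]{AGV02} D.~Abramovich, T.~Graber, and A.~Vistoli,
\emph{Algebraic orbifold quantum products}, Orbifolds in mathematics and physics,
Contemp. Math. 310, Amer. Math. Soc., 2002, 1--24.

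\bibitem[AH59]{AH59} M.~F. Atiyah and F.~Hirzebruch, \emph{Riemann--Roch theorems
for differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959),
276--281.

\bibitem[BFM75]{BFM75} P.~Baum, W.~Fulton, and R.~MacPherson,
\emph{Riemann--Roch for singular varieties}, Publ. Math. IH\'ES \textbf{45}
(1975), 101--145.

\bibitem[CG97]{CG97} N.~Chriss and V.~Ginzburg, \emph{Representation theory and
complex geometry}, Birkh\"auser, 1997.

\bibitem[CR04]{CR04} W.~Chen and Y.~Ruan, \emph{A new cohomology theory of
orbifold}, Comm. Math. Phys. \textbf{248} (2004), 1--31.

\bibitem[EG98]{EG98} D.~Edidin and W.~Graham, \emph{Equivariant intersection
theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EG00]{EG00} D.~Edidin and W.~Graham, \emph{Riemann--Roch for equivariant
Chow groups}, Duke Math. J. \textbf{102} (2000), 567--594.

\bibitem[EJK10]{EJK10} D.~Edidin, T.~J. Jarvis, and T.~Kimura, \emph{Logarithmic
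trace and orbifold products}, Duke Math. J. \textbf{153} (2010), 427--473.

\bibitem[EJK16]{EJK16} D.~Edidin, T.~J. Jarvis, and T.~Kimura, \emph{A plethora
of inertial products}, Ann. K-Theory \textbf{1} (2016), 85--108;
arXiv:1209.2068.

\bibitem[EJK17]{EJK17} D.~Edidin, T.~J. Jarvis, and T.~Kimura, \emph{Chern
classes and compatible power operations in inertial K-theory}, Ann. K-Theory
\textbf{2} (2017), 73--130; arXiv:1209.2064.

\bibitem[FG03]{FG03} B.~Fantechi and L.~G\"ottsche, \emph{Orbifold cohomology for
global quotients}, Duke Math. J. \textbf{117} (2003), 197--227.

\bibitem[FL85]{FL85} W.~Fulton and S.~Lang, \emph{Riemann--Roch algebra},
Springer, 1985.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer,
1998.

\bibitem[GHHK11]{GHHK11} R.~Goldin, M.~Harada, T.~S. Holm, and T.~Kimura,
\emph{The full orbifold K-theory of abelian symplectic quotients}, J. K-Theory
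\textbf{8} (2011), 339--362; arXiv:0812.4964.

\bibitem[JKK07]{JKK07} T.~J. Jarvis, R.~Kaufmann, and T.~Kimura, \emph{Stringy
K-theory and the Chern character}, Invent. Math. \textbf{168} (2007), 23--81.

\bibitem[Knu73]{Knu73} D.~Knutson, \emph{$\lambda$-rings and the representation
theory of the symmetric group}, Lecture Notes in Math. 308, Springer, 1973.

\bibitem[K\"oc91]{Koc91} B.~K\"ock, \emph{Das Adams-Riemann-Roch-Theorem in der
h\"oheren \"aquivarianten K-Theorie}, J. Reine Angew. Math. \textbf{421} (1991),
189--217.

\bibitem[K\"oc98]{Koc98} B.~K\"ock, \emph{The Grothendieck--Riemann--Roch theorem
for group scheme actions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998),
415--458.

\bibitem[NN22]{NN22} A.~Navarro and J.~Navarro, \emph{The Riemann--Roch theorem
for the Adams operations}, arXiv:2211.10178.

\bibitem[Tan22]{Tan22} L.~Tang, \emph{Syntomic cycle classes and prismatic
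Poincar\'e duality}, arXiv:2210.14279.

\bibitem[Tho87]{Tho87} R.~W. Thomason, \emph{Algebraic K-theory of group scheme
actions}, Algebraic topology and algebraic K-theory, Ann. of Math. Stud. 113,
Princeton Univ. Press, 1987, 539--563.

\end{thebibliography}

\end{document}
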